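# Lifting stratified vector fields by averaging, with a correction to the exact sequence

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G\rightrightarrows M$ be a proper Lie groupoid with Lie algebroid $A$, anchor $\rho$ and orbit space $X$. Put $R=C^\infty(M)^G=C^\infty(X)$. The *Morita type* of $x\in M$ is the isomorphism class of the pair formed by the isotropy group $G_x$ and its normal representation $\nu_x=T_xM/T_x\mathcal O_x$. The strata of $X$ are the connected components of the Morita types. A derivation of $R$ is *stratified* if it preserves the vanishing ideal of every stratum. These derivations form the Lie algebra $\mathfrak X^\infty(X)$.

Products and inverses of tangent vectors are taken in the groupoid $TG\rightrightarrows TM$. A multiplicative vector field $(\xi,v)\in\mathfrak X_m(G)$ is a vector field $\xi:G\to TG$ that is a groupoid morphism over $v:M\to TM$. Each $a\in\Gamma(A)$ gives one, with base $\rho(a)$:
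$$\delta a(g)=a(tg)\cdot 0_g+0_g\cdot a(sg)^{-1}.$$
Set $\pi_*(\xi,v)=v|_R$. The main theorem of de Melo, Herrera-Carmona and Valencia [1, Theorem A] makes two assertions.

- **(A1)** $\pi_*$ is a Lie algebra homomorphism with image $\mathfrak X^\infty(X)$.
- **(A2)** $\ker\pi_*=\operatorname{im}\delta$.

**Assertion (A2) is false** (Section 2), so Theorem A cannot be proved as stated. We prove (A1) in full generality, in a stronger form, and correct (A2).

**Theorem 1.** *The map $\pi_*$ is a Lie algebra homomorphism. For a derivation $Z$ of $R$, the following are equivalent.*

- *(a) $Z$ is stratified.*
- *(b) $Z$ is pointwise liftable: for each $x\in M$ there is $e\in T_xM$ with $Zf(x)=df_x(e)$ for all $f\in R$.*
- *(c) $Z=v|_R$ for some smooth vector field $v$ on $M$.*
- *(d) $Z\in\operatorname{im}\pi_*$.*

*Moreover,*
$$\ker\pi_*=\{(\xi,v): v(x)\in\rho(A_x)\text{ for all }x\},\qquad \operatorname{im}\delta=\{(\xi,v): v\in\rho(\Gamma(A))\}.$$

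Consider a representation of a compact group with image $K\subset O(W)$. Call it *generically finite* if some point has finite stabilizer in $K$. Call it *exceptional* if $W=\mathbb H\oplus\mathbb R^k$ and the identity component $K^0$ is $S^3$, acting by left multiplication on $\mathbb H$ and trivially on $\mathbb R^k$.

**Theorem 2.** *If every normal representation of $G$ is generically finite and none is exceptional, then both (A1) and (A2) hold. Conversely, if the isotropy groups are trivial on a dense set and some normal representation is exceptional, then (A2) fails.*

The first part covers, for example, all regular proper groupoids and all proper groupoids with abelian isotropy Lie algebras.

### Previous work and what is new

Schwarz [2] proved the lifting theorem for compact group actions, in a long paper that uses case-by-case representation theory. Kankaanrinta [3] extended his homotopy lifting to proper actions. The only proof of (A1) for groupoids that I know is the one in [1]. It transports Schwarz's theorem through Morita bibundles, gauge groupoids, invariant connections and invariant partitions of unity.

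The proof in Sections 3 and 4 needs none of these constructions. By (c), a lift need not be invariant in any sense. Local lifts can therefore be glued by an ordinary partition of unity, and one average makes the result multiplicative. The same average determines $\operatorname{im}\delta$. The averaging formula and this description of $\operatorname{im}\delta$ come from Crainic, Mestre and Struchiner [4] (see also [5]), and both are reproved here.

For arbitrary $G$, I quote Schwarz's theorem for linear actions, as [1] does. It is the case $G=K\ltimes W$ of (A1), and I do not have a short proof of it for all representations. **Theorem 2 is proved without it.** In particular, for groupoids with generically trivial isotropy, Theorem A is proved without any lifting theorem in every case where it is true.

The linear results in Section 5, the special role of $S^3$, and the strategy of combining slice induction with a depth argument go back to Schwarz [2]. The gradient flow argument in Lemma 4 and the factoriality argument in Lemma 5 are, to my knowledge, new.

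## 2. A counterexample to (A2)

Let $G=S^3\ltimes\mathbb H$, with $S^3$ acting by left multiplication. The vector field $v(q)=qi$ is invariant, so $\xi(k,q)=(0,qi)$ is multiplicative. The orbits are the spheres about $0$, and $v$ is tangent to them. Hence $\pi_*(\xi,v)=0$.

If $(\xi,v)=\delta a$, then $qi=a(q)q$ for a smooth map $a:\mathbb H\to\operatorname{Im}\mathbb H$. Thus $a(q)=qiq^{-1}$ for $q\ne0$. This equals $i$ on the real axis and $-i$ on the $j$-axis, so $a$ is not continuous at $0$.

Therefore $\mathfrak X_m(G)/\operatorname{im}\delta\to\mathfrak X^\infty(X)$ is not injective. The proof of [1, Proposition 3.3] breaks down where a section of $\ker ds$ is assumed to be right invariant.

## 3. Averaging

A proper groupoid carries a smooth family of compactly supported probability measures $\mu^x$ on the fibres $t^{-1}(x)$ with $g_*\mu^{sg}=\mu^{tg}$. It is a Haar system multiplied by a cut-off function [5, §2].

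Let $Y$ be a vector field on $G$ that is $s$-related to a vector field $v$ on $M$. Define
$$\bar Y(g)=\int Y(gh)\cdot Y(h)^{-1}\,d\mu^{sg}(h)\in T_gG,\qquad \bar v(x)=\int dt\,Y(h)\,d\mu^x(h).$$

**Lemma 3.**

1. *$(\bar Y,\bar v)$ is multiplicative. If $Y$ is multiplicative, then $\bar Y=Y$.*
2. *If $f\in R$ and $vf\in R$, then $\bar vf=vf$.*
3. *If $v=0$, then $\bar Y\in\operatorname{im}\delta$.*

*Proof.* (1) The integrand has source $dt\,Y(h)$ and target $dt\,Y(gh)$. So $\bar Y(g)$ has source $\bar v(sg)$ and target $\bar v(tg)$. Now integrate the identity
$$Y(g_1g_2h)Y(h)^{-1}=\big[Y(g_1g_2h)Y(g_2h)^{-1}\big]\cdot\big[Y(g_2h)Y(h)^{-1}\big].$$
Multiplication is linear on $T_{(g_1,g_2)}G^{(2)}$ and $\mu$ is left invariant, so $\bar Y(g_1g_2)=\bar Y(g_1)\bar Y(g_2)$. If $Y$ is multiplicative, the integrand defining $\bar Y(g)$ is constantly $Y(g)$.

(2) Since $f\circ t=f\circ s$, we have $df(dt\,Y(h))=(vf)(sh)=(vf)(th)$. Integrate over $h$.

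(3) Put $\beta(h)=Y(h)\cdot0_{h^{-1}}\in A_{th}$. By linearity of multiplication,
$$Y(gh)Y(h)^{-1}=Y(gh)\cdot 0_{h^{-1}}+0_{gh}\cdot Y(h)^{-1}=\beta(gh)\cdot0_g+0_g\cdot\beta(h)^{-1}.$$
Hence $\bar Y=\delta b$ with $b(x)=\int\beta\,d\mu^x$. ∎

## 4. Proof of Theorem 1

**Slices.** Fix $x\in M$, and put $K=G_x$ and $W=\nu_x$, with an invariant inner product. The Weinstein–Zung linearization theorem [5; 6, §2] gives an embedding $W\subset M$ with $0=x$, transverse to every orbit it meets, such that $G|_W\cong K\ltimes W$.

By transversality, the normal representation of $G$ at $w\in W$ is the slice representation of $K$ at $w$. Also, $t:s^{-1}(W)\to M$ is a submersion onto an open set $U$. Let $\sigma$ be a local section of this submersion with $\sigma(x)=1_x$.

Each $\varphi\in C_c^\infty(W)^K$ extends to a smooth invariant function on $U$. Saturations of compact sets are closed by properness, so it extends further by zero to $\tilde\varphi\in R$.

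**The linear case.** We use the following property of a representation.

> **(L)** Every pointwise liftable derivation of $C^\infty(W)^K$ is the restriction of a smooth vector field on $W$.

Schwarz's smooth lifting theorem [2, Theorem 0.2] says that every derivation of $C^\infty(W)^K$ preserving the ideals of the orbit type strata comes from an invariant vector field. This implies (L) for every representation. Indeed, a vector $e$ representing the derivation at $w$ can be averaged over $K_w$. Then $w+\tau e$ has stabilizer $K_w$ for small $\tau$, so $e$ is tangent to the stratum of $w$.

**The easy implications.** For $(\xi,v)\in\mathfrak X_m(G)$ and $f\in R$, we have $(vf)\circ s=\xi(f\circ s)=\xi(f\circ t)=(vf)\circ t$. So $\pi_*$ is well defined, and it clearly preserves brackets. The implications (d)⇒(c)⇒(b) are immediate. For (c)⇒(d), lift $v$ through the submersion $s$ and apply Lemma 3.

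**(a)⇔(b).** Let $S\subset M$ be the preimage of the stratum of $[x]$. A proper closed subgroup of $K$ has smaller dimension or fewer components, so it is not isomorphic to $K$. The points of $W$ with the Morita type of $x$ are therefore those of the connected set $W^K$. Hence $S\cap W=W^K$.

Assume (b). For $f\in R$, the differential $df_x$ kills $T_x\mathcal O_x$ and is $K$-invariant on $W$. So we may take $e\in W^K$. Then $f|_S=0$ implies $Zf(x)=0$, which proves (a).

Assume (a). Suppose $f\in R$ vanishes on $W^K$ near $0$. Choose $\chi\in C_c^\infty(W)^K$ with $\chi(0)=1$ and small support. Then $\tilde\chi f$ vanishes on $S$, so $0=Z(\tilde\chi f)(x)=Zf(x)$. Every germ on $W^K$ at $0$ is the restriction of an element of $R$. Thus $f\mapsto Zf(x)$ defines a point derivation of these germs, that is, a vector in $W^K$. This proves (b).

**(b)⇒(c), local step.** By transversality, at each $w\in W$ the vector in (b) can be chosen tangent to $W$. These vectors define a pointwise liftable derivation of $C^\infty(W)^K$. Its values are smooth and invariant because, on any ball, an invariant function agrees with an element of $R$. By (L), there is a vector field $u$ on $W$ with $u(f|_W)=(Zf)|_W$ for all $f\in R$.

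Lift $u$ through $s$ to a vector field $Y$ on $s^{-1}(W)$. Put $v(y)=dt\,Y(\sigma y)$ for $y$ near $x$. For $f\in R$,
$$vf(y)=Y(f\circ t)(\sigma y)=Y(f\circ s)(\sigma y)=Zf(s\sigma y)=Zf(y).$$

**Gluing.** Given such local fields $v_i$ and an ordinary partition of unity $\lambda_i$ on $M$, the field $v=\sum\lambda_iv_i$ satisfies $vf=\sum\lambda_iZf=Zf$.

**The kernel of $\pi_*$.** A field tangent to the orbits kills $R$. Conversely, let $(\xi,v)\in\ker\pi_*$. For $k\in G_x$, the vector $\xi(k)$ has source and target $v(x)$. By the definition of the normal representation, the class $e\in W$ of $v(x)$ is fixed by $K$. Take $\varphi\in C_c^\infty(W)^K$ equal to $\langle e,\cdot\rangle$ near $0$. Then $0=v\tilde\varphi(x)=|e|^2$, so $v(x)\in T_x\mathcal O_x=\rho(A_x)$.

**The image of $\delta$.** The base of $\delta a$ is $\rho(a)$. Conversely, if $v=\rho(a)$, then $Y=\xi-\delta a$ is multiplicative with base $0$. By Lemma 3, $Y=\bar Y\in\operatorname{im}\delta$. ∎

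## 5. The linear case without Schwarz's theorem

Call a representation *tame* if it and all its slice representations are generically finite and not exceptional. Tameness passes to slice representations. It is unaffected by trivial summands or by passing to the identity component.

Let $K\subset O(W)$ be tame. Put $n=\dim W$, $V=W_{\mathbb C}$ and $P=\mathbb C[V]$. Let $p=(p_1,\dots,p_m)$ be real homogeneous generators of $P^K$, of degrees $d_i>0$. They separate the $K$-orbits in $W$, so $\ker dp_w=\mathfrak k w$ for generic $w\in W$. Write $\rho(a)(w)=a(w)w$.

**Lemma 4.** *The sequence $0\to\mathfrak k\otimes P\xrightarrow{\rho}W\otimes P\xrightarrow{dp}P^m$ is exact.*

*Proof.* It is exact over the fraction field of $P$. By Cramer's rule, it suffices to show that the greatest common divisor $F$ of the maximal minors of $\rho$ is constant. We use induction on $\dim K$, the case $\dim K=0$ being trivial. We may assume that $K$ is connected and $W^K=0$. Then $F$ can be taken real, homogeneous and invariant.

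Let $0\ne w\in W$. The group $K_w$ has smaller dimension than $K$. It acts on the slice with finite kernel, since points with finite stabilizer are dense. Along the slice near $w$, the map $\rho$ is the direct sum of an isomorphism and the map $\rho$ of the slice representation. The maximal minors of the latter are coprime by induction. Hence $F(w)\neq0$.

Suppose $\ell=\deg F>0$. The minors are the coefficients of the wedge product $\Omega$ of a basis of fundamental vector fields. Write $\Omega=F\Omega_0$. For $f\in P^K$, the gradient $\nabla f$ commutes with the fundamental fields, so
$$0=\mathcal L_{\nabla f}\Omega=\langle\nabla f,\nabla F\rangle\,\Omega_0+F\,\mathcal L_{\nabla f}\Omega_0 .$$
The coefficients of $\Omega_0$ are coprime, so $F$ divides $\langle\nabla f,\nabla F\rangle$. Thus $\eta=\nabla F/F$ is a smooth vector field on $W\setminus0$ that preserves $P^K$ and lowers degrees by $2$.

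Since $\eta(|w|^2)=2\ell$, the trajectory through $w\neq 0$ tends to the origin in backward time $\tau=|w|^2/2\ell$. Along it, each $f\in P^K$ is a polynomial in time, because $\eta^jf=0$ for large $j$. Therefore
$$f(w)=\sum_j(\eta^jf)(0)\,\tau^j/j!.$$
So all invariants are constant on spheres, and $K$ is transitive on $S^{n-1}$ with finite stabilizers.

If $n\geq3$, the covering $K\to S^{n-1}$ is a diffeomorphism. Then $K$ is $S^3$ acting on $\mathbb H$, which is excluded. If $n=2$, then $\Omega=x\partial_y-y\partial_x$ up to a scalar, and $F$ is constant. Both cases give a contradiction. ∎

**Lemma 5.** *Suppose also that $W\ne0$, that $W^K=0$, and that $K$ is not transitive on the unit sphere. Let $\phi\in P^m$. If $dp(u)=\phi$ is solvable to every finite order at every point of $W\setminus0$, then it has a polynomial solution.*

*Proof.* The hypotheses give $n\geq2$ and $\dim K\le n-2$. Put $C=P^m/\operatorname{im}dp$. Let $C_0\subset C$ be the submodule of elements that vanish in the localization at every point of $W\setminus0$. By Krull's intersection theorem, the class of $\phi$ lies in $C_0$.

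Suppose $C_0\neq0$, and let $\Sigma\subset V$ be its support. It has no nonzero real point. The prime $\mathfrak q$ of any component of $\Sigma$ is associated to $C$. The Auslander–Buchsbaum formula and Lemma 4 give
$$\operatorname{ht}\mathfrak q=\operatorname{pd}C_{\mathfrak q}\le2.\tag{$*$}$$

*Step 1: every $K^0$-invariant polynomial that vanishes at $0$ vanishes on $\Sigma$.*

The set $\Sigma$ is stable under $K_{\mathbb C}$ and complex conjugation. It is also stable under the local flow of every invariant polynomial vector field $u$. To see this, write $u(p)=b(p)$ with $b$ polynomial, and put $\Theta\psi=u(\psi)-b'(p)\psi$ for $\psi\in P^m$. Then
$$\Theta(dp(v))=dp([u,v]),\qquad \Theta(f\psi)=u(f)\psi+f\,\Theta\psi.$$
So $\Theta$ acts on $C$. It preserves $C_0$, since $f\psi=0$ implies $f^2\Theta\psi=0$. Hence $u$ preserves the annihilator of $C_0$, which proves the stability. Taking the Euler field shows that $\Sigma$ is a cone.

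Suppose $\Sigma$ contains a nonzero closed $K_{\mathbb C}$-orbit, and let $z$ be a point of minimal norm on it. By Kempf and Ness [7], its stabilizer is $L_{\mathbb C}$, where $L=K_z$. For $e\in V^L$, extend the map $gz\mapsto ge$ from the closed orbit to a polynomial map on $V$, and average over $K$. This gives an invariant vector field with value $e$ at $z$.

These fields are tangent to $V^L$ and span it at $z$. So $\Sigma$ contains an open subset of $V^L$, and hence all of $V^L=(W^L)_{\mathbb C}$. This space has nonzero real points, a contradiction. Thus every orbit in $\Sigma$ has $0$ in its closure, and Step 1 follows.

*Step 2: every component of $\Sigma$ has codimension $2$.*

By Step 1, $\Sigma$ lies in the zero set of $Q=\sum w_i^2$. If $\Sigma$ had a component of codimension $1$, it would be this whole zero set, by conjugation symmetry. Every homogeneous invariant of positive degree would then be divisible by $Q$. So $P^K=\mathbb C[Q]$, and $K$ would be transitive on the sphere.

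By $(*)$, it now suffices to show that $(\operatorname{im}dp)_{\mathfrak q}$ is free, since this forces $\operatorname{pd}C_{\mathfrak q}\le1$.

*Step 3: the case $n\le4$.*

Here $\dim K\le 2$, so $K^0$ is a torus. The locus where $\rho$ is not injective is a finite union of fixed spaces $V^H$ of nontrivial subtori $H$. Each is a complexified real subspace of codimension at least $2$.

A component of $\Sigma$ inside $V^H$ would equal $V^H$. Having no nonzero real point, it would be $0$. Then $n=2$ and $\dim K=0$, so no such $H$ exists. Thus $\rho$ is injective at the generic point of each component, and $(\operatorname{im}dp)_{\mathfrak q}\cong(\operatorname{coker}\rho)_{\mathfrak q}$ is free.

*Step 4: the case $n\ge5$.*

By the Klein–Nagata theorem [8], $P/(Q)$ is factorial. So the ideal of $\Sigma$ is $(Q,F)$ for some homogeneous $F$. Choose $F$ harmonic, which makes it unique up to a scalar. We may then take it real, and it is $K^0$-invariant.

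By Step 1, every homogeneous $K^0$-invariant of positive degree lies in $(Q,F)$. Averaging the coefficients and using induction on the degree gives $P^{K^0}=\mathbb C[Q,F]$. Hence $dp$ factors through $(dQ,dF):W\otimes P\to P^2$.

Since $(Q,F)$ is the ideal of $\Sigma$, this last map is surjective at $\mathfrak q$. So $(\operatorname{im}dp)_{\mathfrak q}$ is generated by two elements. Its rank is $n-\dim K\ge2$, so it is free. ∎

To pass to smooth functions we use Malgrange's division theorem [9, Chapter VI, §1]: *if $B$ is a polynomial matrix, $\phi$ is smooth, and $Bu=\phi$ has a formal power series solution at every point, then it has a smooth solution.* Taking real parts always gives real solutions below.

**Proposition 6.** *Let $K\subset O(W)$ be tame.*

1. *Every smooth vector field $u$ with $dp(u)=0$ equals $\rho(a)$ for a smooth map $a:W\to\mathfrak k$.*
2. *Property (L) holds.*

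*Proof.* (1) Formal power series rings are flat over $P$. So Lemma 4 solves $\rho(a)=u$ formally at every point, and Malgrange's theorem applies.

(2) We use induction on $\dim K$, and then on the number of components of $K$. Let $Z$ be pointwise liftable. It suffices to find a vector field that agrees with $Z$ on generators of $P^K$. At a generic point, such a field differs from a vector representing $Z$ by a vector tangent to the orbit. By continuity, it then agrees with $Z$ on all smooth invariants.

Write $W=W^K\oplus W'$, with points $(y,w)$, and now let $p$ denote generators for $W'$. The $y$-component of the lift is $Z(y)$. If $W'\neq0$, it remains to solve
$$dp_w\,u(y,w)=\phi(y,w),\qquad\text{where }\phi=Z(p).$$
At a point with $w\ne0$, the stabilizer is a proper subgroup, so (L) holds for the slice representation by induction. The local step of Section 4, applied to $K\ltimes W$, gives a smooth solution near that point. By Malgrange's theorem, we only need a formal solution at each point $(y_0,0)$.

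If $K$ is transitive on the unit sphere of $W'$, take $p=|w|^2$. Pointwise liftability gives $\phi(y,0)=0$, so Hadamard's lemma solves the equation.

Otherwise put $d=\max d_i$ and
$$\Phi(y,\varepsilon,w)=\big(\varepsilon^{d-d_i}\phi_i(y,\varepsilon w)\big)_{i=1}^m .$$
For $\varepsilon\ne0$, homogeneity shows that $dp(u)=\Phi(y,\varepsilon,\cdot)$ is solvable near each $w\neq0$. Solvability to a given order at $w$ is a linear condition on a finite jet. It therefore passes to the Taylor coefficient $\Phi_{\alpha j}$ of $(y-y_0)^\alpha\varepsilon^j$.

The $i$-th entry of $\Phi_{\alpha j}$ is a homogeneous polynomial in $w$ of degree $j-d+d_i$. By Lemma 5, $\Phi_{\alpha j}=dp(u_{\alpha j})$, and we may take $u_{\alpha j}$ homogeneous of degree $j-d+1$ (zero if this is negative). The Taylor series of $\phi$ at $(y_0,0)$ is $\sum(y-y_0)^\alpha\Phi_{\alpha j}$. So $\sum(y-y_0)^\alpha u_{\alpha j}$ is a formal solution. ∎

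## 6. Proof of Theorem 2

**First part.** Every normal representation is tame, because its slice representations are normal representations of $G$. Proposition 6(2) supplies (L), so Section 4 proves (A1) without Schwarz's theorem.

Let $(\xi,v)\in\ker\pi_*$. By the description of $\operatorname{im}\delta$ and a partition of unity, it suffices to write $v=\rho(a)$ near each point $x$. Along a slice $W$ at $x$, transversality gives $v=u+\rho(b)$, with $u$ tangent to $W$ and $b\in\Gamma(A|_W)$. The field $u$ kills the invariants, so $v|_W\in\rho(\Gamma(A|_W))$ by Proposition 6(1).

After subtracting some $\delta a$, we may thus assume that $v=0$ on $W$ near $x$. Then $ds\,\xi(\sigma y)=0$ for $y$ near $x$. So $y\mapsto\xi(\sigma y)\cdot0_{(\sigma y)^{-1}}$ is a smooth local section of $A$ with anchor $v$. This proves (A2).

**Converse.** Let $W=\mathbb H\oplus\mathbb R^k$ be an exceptional slice. By hypothesis, $K$ acts freely on a dense subset of $W$. Since $K^0$ is transitive on the spheres of $\mathbb H$, an element of $K$ that acts trivially on $\mathbb R^k$ must lie in $K^0$. Moving $x$ to a generic point of $\mathbb R^k$, we may therefore assume $K=S^3$.

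Lift $u(q,y)=(qi,0)$ through $s$ to a $K$-invariant vector field $Y$ on the principal $K$-bundle $t:s^{-1}(W)\to U$. For $g\in G|_U$, put $\xi(g)=Y(gh)Y(h)^{-1}$, where $h\in s^{-1}(W)$ and $th=sg$. This is independent of $h$, by invariance of $Y$. It is multiplicative, by the identity in the proof of Lemma 3(1).

Its base $v$ kills $R$. Along $W$, the difference $v-u$ is the anchor of the smooth section $w\mapsto Y(1_w)-1_{u(w)}$ of $A|_W$. Multiply $(\xi,v)$ by $\tilde\chi$, where $\chi\in C_c^\infty(W)^K$ equals $1$ near $0$, and extend by zero. This gives an element of $\ker\pi_*$.

If this element lay in $\operatorname{im}\delta$, then $u=\rho(a)$ near $0$ for a smooth section $a$ of $A|_W$. Since $u$ is tangent to $W$, the section $a$ would take values in the Lie algebroid of $G|_W=S^3\ltimes W$. Section 2 shows that this is impossible. ∎
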